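\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ct}{\widetilde{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Lloc}{L^{1}_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The logarithm problem of the operational calculus]{The logarithm problem of Mikusi\'nski's operational calculus}
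\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Mikusi\'nski operator $w$ is called a logarithm if the equation $u'=wu$, $u(0)=1$, can be solved in the field of convolution quotients. We characterize the logarithms among all operators: $w$ is a logarithm if and only if the real part of its truncated Laplace transform is $O(\re z)$ outside a subset of the right half-plane that is minimally thin at infinity. The proof rests on a Paley--Wiener theorem for the whole field, which we identify with the completion of a ring of exponentially bounded holomorphic functions defined outside closed minimally thin sets. We also determine the solution space of every linear system with constant operator coefficients, characterize the operators that have roots, and solve the logarithm problem for the calculus on a finite interval. For distributions the criterion reduces to the convergence of one integral. For general operators it depends on capacity, as we show by examples.
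\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: exponential functions in the operational calculus}

This article is concerned with the existence of solutions of linear differential equations over Mikusi\'nski's field $\M$, the field of fractions of the convolution ring of continuous functions on $[0,\infty)$. In $\M$, differentiation in time is multiplication by an element $s$. A partial differential or integro-differential equation in two variables $(\lambda,t)$ with constant coefficients thereby becomes an ordinary differential equation in $\lambda$. The basic case is
\begin{equation}\label{eq:basic}
u'(\lambda)=w\,u(\lambda),\qquad u(0)=1,
\end{equation}
with $w\in\M$. A solution is unique if it exists. It is then written $e^{\lambda w}$, and $w$ is called a \emph{logarithm}, see \cite{Mik51,Mik}.

Existence can fail: $s$ and $\sqrt{s}$ are logarithms, whereas $is$ and $s^{2}$ are not. The problem of deciding which operators are logarithms therefore goes back to the beginnings of the theory, \cite{Mik51}. M\'at\'e \cite{Mat} described a class of logarithms by adapting the Hille--Yosida theorem. Wood \cite{Woo} pointed out that the hypotheses of that result have to be amended, and studied the existence of logarithms in the calculus on a finite interval. Function-theoretic methods for operators were developed by Berg and Schatte \cite{Ber,Sch}, and Laplace transforms modulo exponentially small errors are the subject of \cite{LN}. In other classes of generalized functions, solvability is governed by the location of the characteristic roots or of the spectrum, as in G\aa rding's hyperbolicity condition \cite{Gar} and in Chazarain's theorems \cite{Cha}. To our knowledge, no necessary and sufficient condition of this kind has been given for an arbitrary operator.

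The difficulty is that a general operator has no Laplace transform. The quotients of truncated transforms that take its place can have poles arbitrarily far out on the positive real axis. Their exponentials then have essential singularities in every right half-plane, and the inversion formula does not apply. We show that the exceptional sets which may be disregarded are exactly the sets that are minimally thin at infinity, in the sense of Lelong-Ferrand \cite{LF}. The results are the following.
\begin{enumerate}
\item Let $w=f/g$ be any operator, let $R>2\inf\operatorname{supp}g$, and set
\[
W(z):=\int_{0}^{R}f(t)e^{-zt}\,dt\Big/\int_{0}^{R}g(t)e^{-zt}\,dt .
\]
Then $w$ is a logarithm if and only if, for some $C$, the set where $\re W(z)>C\re z$ is minimally thin at infinity in the right half-plane, Thm.~\ref{thm:log}.
\item The solution space of a system $u'=Au$, $A\in\M^{n\times n}$, is determined by the corresponding condition on the irreducible factors of the characteristic polynomial, Thm.~\ref{thm:systems}.
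\item Every function that is holomorphic and $O(e^{N\re z})$ outside a closed minimally thin set defines an operator, and every operator is a limit of these, Cor.~\ref{cor:PW}. This also decides which operators have $m$-th roots, Cor.~\ref{cor:roots}.
\item If $w$ is a distribution, the criterion is the convergence of a single integral, Thm.~\ref{thm:distr}. For general operators it is finer: $\sum_{n\ge1}(s-4^{n^{2}})^{-1}$ is a logarithm and $\sum_{n\ge1}(s-4^{n})^{-1}$ is not, Thm.~\ref{thm:poles}.
\item The one-sided and two-sided logarithm problems on a finite time interval have answers of the same form, Thm.~\ref{thm:finite}.
\end{enumerate}

We proceed as follows. Sec.~\ref{sec:field} recalls what we need about $\M$. In Sec.~\ref{sec:symbols} we embed $\M$ into a ring of functions with pointwise operations. The image of this embedding is determined in Sec.~\ref{sec:holomorphic}, by means of an approximation theorem which is the main technical step. Differential equations are treated in Sec.~\ref{sec:ode}, and the explicit criteria in Sec.~\ref{sec:explicit}.

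Besides standard complex analysis and potential theory, the proof of the main theorems uses Titchmarsh's convolution theorem and the one-point case of the Ohsawa--Takegoshi theorem. Both are stated where they are needed.

\section{The field of operators and its valuation}\label{sec:field}

Let $\cC$ be the Fr\'echet space of continuous functions $[0,\infty)\to\CC$, and let $\Lloc:=\Lloc[0,\infty)$. Products of functions of $t$ are always convolutions. The \emph{support number} of $f\in\Lloc$ is $\nu(f):=\inf\operatorname{supp}f$, with $\nu(0):=+\infty$. Titchmarsh's theorem states that
\[
\nu(fg)=\nu(f)+\nu(g).
\]
Hence $\cC$ has a field of fractions $\M$, and $\nu(f/g):=\nu(f)-\nu(g)$ is a valuation on it. We write $l\in\cC$ for the constant function $1$ and $s:=1/l$. Since $l\Lloc\subseteq\cC$, we have $\Lloc\subseteq\M$. Translation by $c\in\R$ is denoted by $e^{-cs}$, so that $\nu(e^{-cs})=c$. All the material of this section is classical, see \cite{Mik}.

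\subsection{Operator functions and common denominators}

\begin{defn}\label{def:C1}
Intervals are assumed to have non-empty interior.
\begin{enumerate}
\item A map $u:J\to\M$ on a compact interval is \emph{of class $C^{1}$} if $qu\in C^{1}(J,\cC)$ for some $q\in\cC\setminus\{0\}$. Its derivative is $u':=(qu)'/q$.
\item A map on an arbitrary interval is of class $C^{1}$ if it is so on every compact subinterval. Vectors and matrices are treated entrywise.
\item An operator $w$ is a \emph{logarithm} if \eqref{eq:basic} has a solution of class $C^{1}$ on $\R$.
\end{enumerate}
\end{defn}

The derivative does not depend on $q$. The Leibniz rule holds, and a function with derivative zero is constant.

To pass to limits of operator functions, we need one denominator for countably many operators. The following result is due to Boehme \cite{Boe}. We include its short proof.

\begin{lem}\label{lem:Boehme}
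Let $g_{n}\in\cC$ satisfy $\nu(g_{n})=0$ for all $n\ge1$. Then there exists $q\in\cC\setminus\{0\}$ such that $q/g_{n}\in\cC$ for all $n$.
\end{lem}

\begin{proof}
The restrictions to $[0,n]$ of the elements of $g_{n}\Lloc$ are dense in $L^{1}[0,n]$. Indeed, suppose that $\psi\in L^{\infty}[0,n]$ annihilates them. Then the convolution of $g_{n}$ with $t\mapsto\psi(n-t)$ vanishes on $[0,n]$, and $\psi=0$ by Titchmarsh's theorem. We can thus approximate the terms of an approximate identity. For any finite set of functions $h\in\Lloc$, this gives $\varphi_{n}\in g_{n}\Lloc$ such that
\[
\|\varphi_{n}h-h\|_{L^{1}[0,n]}\le2^{-n-1}.
\]
Set $q_{0}:=l$ and $q_{n}:=\varphi_{n}q_{n-1}$, where $\varphi_{n}$ is chosen for the functions $q_{n-1}$ and $q_{n-1}/g_{j}$, $j<n$. Then $(q_{n})_{n}$ converges in $\Lloc$ to some $q_{\infty}$, and $(q_{n}/g_{j})_{n\ge j}$ converges for each $j$. Hence $q_{\infty}/g_{j}\in\Lloc$. Moreover, $q_{\infty}\ne0$ because $\|q_{\infty}-l\|_{L^{1}[0,1]}\le\frac12$. We take $q:=lq_{\infty}$.
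\end{proof}

\subsection{Operators of bounded type}

Throughout the paper
\[
z=x+iy,\qquad\Pi_{c}:=\{z\in\CC\mid x>c\}\quad(c\ge0),\qquad\Pi:=\Pi_{0}.
\]
For an open set $U$, we denote by $H^{\infty}(U)$ the space of bounded holomorphic functions with the supremum norm. If $H\in H^{\infty}(\Pi_{c})$, then
\begin{equation}\label{eq:inversion}
h(t):=\frac{1}{2\pi i}\int_{\re z=c+1}\frac{H(z)}{(1+z)^{2}}e^{zt}\,dz
\end{equation}
is continuous, vanishes for $t\le0$ and satisfies $|h(t)|\le\|H\|e^{(c+1)t}$. Its Laplace transform is $H(z)(1+z)^{-2}$. We set $H(s):=(1+s)^{2}h\in\M$.

By the convolution and uniqueness theorems for the Laplace transform, $H\mapsto H(s)$ is an injective ring homomorphism, compatible with restriction to smaller half-planes. It therefore extends to the field of fractions $\cB$ of $\bigcup_{c}H^{\infty}(\Pi_{c})$. We identify $\cB$ with its image in $\M$. Thus a function $W\in\cB$ has a support number $\nu(W)$, and the functions $z$ and $e^{-cz}$ correspond to $s$ and $e^{-cs}$.

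For $f\in\Lloc$, the truncated transform
\[
\Lap_{R}f(z):=\int_{0}^{R}f(t)e^{-zt}\,dt
\]
lies in $H^{\infty}(\Pi)$. It corresponds to the function equal to $f$ on $[0,R]$ and to $0$ elsewhere.

\begin{lem}\label{lem:bounded}
~
\begin{enumerate}
\item\label{enu:dense} If $f,g\in\cC$ and $R>\nu(g)$, then
\[
\nu\Big(\frac{f}{g}-\frac{\Lap_{R}f}{\Lap_{R}g}\Big)\ge R-2\nu(g).
\]
In particular, $\cB$ is dense in the valued field $(\M,\nu)$.
\item\label{enu:type} If $0\ne H\in H^{\infty}(\Pi_{c})$, then $\nu(H)$ is the largest $a\ge0$ such that $|H(z)|\le\|H\|e^{-a(x-c)}$ on $\Pi_{c}$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{enu:dense}: The difference equals
\[
\frac{f-\Lap_{R}f}{g}+\frac{\Lap_{R}f\cdot(\Lap_{R}g-g)}{g\cdot\Lap_{R}g}.
\]
Both numerators have support number at least $R$, and $\nu(\Lap_{R}g)=\nu(g)$.

\ref{enu:type}: If the inequality holds, then $H=e^{-az}H_{1}$ with $H_{1}$ bounded, so $\nu(H)\ge a$. Conversely, let $a=\nu(H)$. The function \eqref{eq:inversion} vanishes on $[0,a]$, so its Laplace transform is $O(e^{-ax})$ on $\Pi_{c+2}$. Thus $e^{az}H(z)=O(|1+z|^{2})$ on $\Pi_{c}$, and the Phragm\'en--Lindel\"of principle gives $|e^{az}H(z)|\le e^{ac}\|H\|$.
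\end{proof}

\section{The ring of symbols}\label{sec:symbols}

Lem.~\ref{lem:bounded} suggests that $W\in\cB$ should have size about $e^{-\nu(W)x}$. This is false near the zeros and poles of $W$. We therefore first specify the sets on which such estimates are allowed to fail.

\subsection{Thin sets}

Let $v\ge0$ be superharmonic on $\Pi$; the constant $+\infty$ is always excluded. By the theorems of Riesz and Herglotz, $v$ is in a unique way the sum of a Green potential, the Poisson integral of a positive measure on $i\R$, and a term $\tau x$ with $\tau\ge0$, see \cite{AG}. The coefficient is
\[
\tau=\tau(v):=\inf_{z\in\Pi}\frac{v(z)}{x},
\]
and we call it the \emph{type} of $v$. By uniqueness, $\tau(v_{1}+v_{2})=\tau(v_{1})+\tau(v_{2})$.

\begin{defn}\label{def:thin}
~
\begin{enumerate}
\item A set $E\subseteq\Pi$ is \emph{thin} if there exists a superharmonic $v\ge0$ on $\Pi$ of type $0$ such that $v\ge x$ on $E$.
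\item A property of $z\in\Pi$ holds \emph{finely} if it holds outside a thin set. A function $F$ has the \emph{fine limit} $a$ if, for each $\eps>0$, we have $|F-a|\le\eps$ finely.
\item An open set $U\subseteq\Pi$ is \emph{admissible} if $\Pi\setminus U$ is thin.
\end{enumerate}
\end{defn}

This is the classical notion of minimal thinness at $\infty$, see \cite{LF,AE,AG}, where a Wiener-type test for it can also be found. The usual definition asks only for $\tau(v)<1$. It is equivalent to ours, because $v$ can be replaced by $(v-\tau x)/(1-\tau)$.

Since the type is additive, finite unions of thin sets are thin. The set $\Pi$ is not thin. If $\tau(v)=0$ and $\eps>0$, then $v<\eps x$ finely. This applies in particular to positive constants and to $\log|1+z|$, and we will use it without comment.

\begin{lem}\label{lem:fineLimit}
If $0\ne W\in\cB$, then $-x^{-1}\log|W(z)|$ has the fine limit $\nu(W)$. In particular, the zeros and poles of $W$ form a thin set.
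\end{lem}

\begin{proof}
It is enough to consider $W=H\in H^{\infty}(\Pi_{c})$. By Lem.~\ref{lem:bounded}.\ref{enu:type}, the function
\[
v:=\log\frac{\|H\|}{|H|}-\nu(H)(x-c)
\]
is non-negative and superharmonic on $\Pi_{c}$, and $\inf v/(x-c)=0$. Given $\eps>0$, set
\[
\tilde v:=\min\Big(\frac{v}{\eps}+c+1,\,x\Big)\quad\text{on }\Pi_{c},\qquad\tilde v:=x\quad\text{on }\Pi\setminus\Pi_{c}.
\]
This function equals $x$ for $x<c+1$, so it is superharmonic on $\Pi$. Additivity of the type in the half-plane $\Pi_{c}$ gives $\inf(v/\eps+c+1)/(x-c)=0$, and hence $\tau(\tilde v)=0$. Finally, $\tilde v=x$ wherever $v\ge\eps x$. Thus $0\le v<\eps x$ finely, which proves the claim.
\end{proof}

\subsection{Embedding of Mikusi\'nski operators}

We now form a quotient of moderate functions by negligible ones. This is the construction of Robinson and Colombeau \cite{Rob,Col}, presented for a general gauge in \cite[Sec.~2]{GKV}. Here the gauge is $e^{-x}$, and the estimates are required to hold finely.

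\begin{defn}\label{def:ring}
Let $F$ be a complex function defined outside a thin set. No regularity is assumed.
\begin{enumerate}
\item $F$ is \emph{moderate} if $|F|\le e^{Nx}$ finely for some $N$. In this case
\[
\nu(F):=\sup\{a\in\R\mid|F|\le e^{-ax}\text{ finely}\}.
\]
\item $F$ is \emph{negligible} if $\nu(F)=+\infty$.
\item $\Ct$ is the ring of moderate functions modulo negligible ones, with pointwise operations.
\end{enumerate}
\end{defn}

We have $\nu(F+G)\ge\min(\nu(F),\nu(G))$ and $\nu(FG)\ge\nu(F)+\nu(G)$. Hence $e^{-\nu(F-G)}$ is a metric which makes $\Ct$ a topological ring. By Lem.~\ref{lem:fineLimit}, the two meanings of $\nu(W)$ agree for $W\in\cB$.

\begin{thm}\label{thm:embedding}
~
\begin{enumerate}
\item\label{enu:complete} The ring $\Ct$ is complete.
\item\label{enu:extends} The natural map $\cB\to\Ct$ extends uniquely to a ring homomorphism $\M\to\Ct$ that preserves $\nu$.
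\item\label{enu:size} If $\hat w$ represents the image of $w\in\M\setminus\{0\}$, then $-x^{-1}\log|\hat w(z)|$ has the fine limit $\nu(w)$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{enu:complete}: Given a Cauchy sequence, we pass to a subsequence with $\nu(F_{j+1}-F_{j})>j$, and take representatives defined on all of $\Pi$. For $x\ge1$, let $n(z)$ be the largest integer $n\in[1,x]$ such that
\[
|F_{j+1}(z)-F_{j}(z)|\le e^{-jx}\qquad\text{for }1\le j<n.
\]
Set $F(z):=F_{n(z)}(z)$. For each fixed $m$ we have $n(z)\ge m$ finely, and at these points $|F-F_{m}|\le2e^{-mx}$. Thus $F$ is moderate and $F_{m}\to F$.

\ref{enu:extends}: This follows from \ref{enu:complete} and the density of $\cB$.

\ref{enu:size}: Take $W\in\cB$ with $\nu(w-W)>\nu(w)$. Then $\nu(W)=\nu(w)$ and $|\hat w/W-1|\le\frac12$ finely, so Lem.~\ref{lem:fineLimit} applies.
\end{proof}

From now on we regard $\cB\subseteq\M\subseteq\Ct$. A representative $\hat w$ of $w\in\M$ is called a \emph{symbol} of $w$. Note that
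\begin{equation}\label{eq:replace}
\nu(w-W)>0\quad\Longrightarrow\quad|\hat w-W|\le1\ \text{ finely}.
\end{equation}

\section{Operators as holomorphic functions outside a thin set}\label{sec:holomorphic}

In $\Ct$ there is an obvious candidate for the solution of \eqref{eq:basic}, namely $e^{\lambda\hat w}$, provided that this function is moderate. We have to show that it belongs to $\M$, and that it is of class $C^{1}$ in the sense of Def.~\ref{def:C1}.

\subsection{Approximation by functions of bounded type}

We use the following case of the Ohsawa--Takegoshi theorem \cite{OT}. There is an absolute constant $C$ such that, for every subharmonic $\varphi$ on the unit disc $\mathbb D$ and every $\zeta_{0}\in\mathbb D$ with $\varphi(\zeta_{0})>-\infty$, some holomorphic function $k$ on $\mathbb D$ satisfies
\begin{equation}\label{eq:OT}
k(\zeta_{0})=1,\qquad\int_{\mathbb D}|k|^{2}e^{-\varphi}\le Ce^{-\varphi(\zeta_{0})}.
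\end{equation}
Integrals over plane sets are taken with respect to area.

In the next theorem, it is important that the denominator does not depend on $F$ and that the numerator depends linearly on it.

\begin{thm}\label{thm:approx}
Let $U$ be admissible and $T>0$. Then there exist $b\in H^{\infty}(\Pi_{2})\setminus\{0\}$, a bounded linear map $\Lambda:H^{\infty}(U)\to H^{\infty}(\Pi_{2})$ and a thin set $E$ such that
\[
\Big|F-\frac{\Lambda F}{b}\Big|\le\|F\|e^{-Tx}\quad\text{on }\Pi\setminus E
\]
for all $F\in H^{\infty}(U)$.
\end{thm}

\begin{proof}
Set $K:=\Pi\setminus U$ and $S:=T+4$. Choose a superharmonic $v_{0}\ge0$ of type $0$ with $v_{0}\ge x$ on $K$, and put
\[
v:=3S\min(v_{0},x).
\]
Then $v$ is superharmonic of type $0$, $0\le v\le3Sx$, and $v=3Sx$ on $K$. By lower semicontinuity, $O:=\{v>2Sx\}$ is an open neighborhood of $K$.

\emph{Step 1: the denominator.} We transfer \eqref{eq:OT} to $\Pi$ by $\zeta=(z-1)/(z+1)$, apply it to $\varphi=-2v$, and multiply the resulting function by $e^{-v(z_{0})}(1+z)^{-4}$. For any given $z_{0}=x_{0}+iy_{0}\in\Pi$, this yields a holomorphic function $b$ on $\Pi$ with
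\begin{equation}\label{eq:b}
|b(z_{0})|=e^{-v(z_{0})}|1+z_{0}|^{-4},\qquad\int_{\Pi}|b|^{2}e^{2v}|1+z|^{4}\le C_{0},
\end{equation}
where $C_{0}$ is absolute. The mean value inequality on discs of radius $1$ gives $|b|\le C_{1}:=(C_{0}/\pi)^{1/2}$ on $\Pi_{1}$. We choose $z_{0}$ so that $x_{0}>1$ and
\[
\log C_{1}+v(z_{0})+4\log|1+z_{0}|\le x_{0}-1.
\]
This is possible because both conditions hold finely. By Lem.~\ref{lem:bounded}.\ref{enu:type} we have $|b(z_{0})|\le C_{1}e^{-\nu(b)(x_{0}-1)}$, and hence $\nu(b)\le1$. Lem.~\ref{lem:fineLimit} now gives
\begin{equation}\label{eq:blower}
|b|\ge e^{-2x}\quad\text{finely}.
\end{equation}

\emph{Step 2: a cut-off function.} Define
\[
\chi:=\min\Big(1,\max\Big(0,\,2-\frac{v}{Sx}\Big)\Big).
\]
Thus $\chi=1$ on $\{v\le Sx\}$ and $\chi=0$ on $O$.

A superharmonic function on a disc of radius $1$ with values in $[0,m]$ belongs to $W^{1,2}_{\mathrm{loc}}$. By Caccioppoli's inequality, its Dirichlet integral over the concentric disc of radius $\frac12$ is at most an absolute constant times $m^{2}$. We apply this to $v$ on a disc whose center has real part $x_{1}\ge1$, with $m=6Sx_{1}$. On the smaller disc $x\ge x_{1}/2$, and
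\[
|\nabla\chi|\le\frac{|\nabla v|}{Sx}+\frac{3}{x}\qquad\text{a.e.}
\]
So the Dirichlet integrals of $\chi$ over all these smaller discs are uniformly bounded. Summing over a lattice of centers, we obtain
\[
\int_{\Pi_{1}}(1+|\nabla\chi|)^{2}|1+z|^{-4}<\infty.
\]
Both $1-\chi$ and $\nabla\chi$ vanish a.e.\ on $\{v\le Sx\}$, and $e^{Sx}\le e^{v}$ elsewhere. Therefore \eqref{eq:b} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:C2}
C_{2}:=\int_{\Pi_{1}}e^{Sx}|b|\,\big(1-\chi+|\nabla\chi|\big)<\infty .
\end{equation}

\emph{Step 3: the numerator.} Let $F\in H^{\infty}(U)$ and extend it by $0$ on $K$. Since $\chi$ vanishes near $K$, we have $\bar\partial(\chi bF)=bF\bar\partial\chi$ in the sense of distributions on $\Pi$. Set
\[
\gamma:=1_{\Pi_{1}}\,e^{Sz}bF\,\bar\partial\chi,\qquad h:=\frac{1}{\pi z}*\gamma,
\]
the convolution being taken in the plane. Then $\bar\partial h=\gamma$. By \eqref{eq:C2} and Fubini's theorem,
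\begin{equation}\label{eq:h}
\int_{D}|h|\le2\|\gamma\|_{L^{1}}\le2C_{2}\|F\|
\end{equation}
for every disc $D$ of radius $1$. By Weyl's lemma, $\chi bF-e^{-Sz}h$ agrees a.e.\ on $\Pi_{1}$ with a holomorphic function, which we call $\Lambda F$. It depends linearly on $F$. The mean value inequality and \eqref{eq:h} give
\[
|\Lambda F|\le(C_{1}+2C_{2}/\pi)\|F\|\quad\text{on }\Pi_{2}.
\]

\emph{Step 4: the error.} Assume $\|F\|\le1$. The function $\Phi:=bF-\Lambda F$ is holomorphic on $U\cap\Pi_{2}$, where it is bounded by $C_{3}:=2C_{1}+2C_{2}/\pi$. Moreover, $e^{Sz}\Phi=(1-\chi)e^{Sz}bF+h$ a.e. Hence \eqref{eq:C2} and \eqref{eq:h} give
\begin{equation}\label{eq:Phi}
\int_{D\cap U}e^{Sx}|\Phi|\le3C_{2}
\end{equation}
for every disc $D\subseteq\Pi_{2}$ of radius $1$. To turn this into a pointwise estimate, define
\[
\psi:=\max\big(|\Phi|e^{Sx-v},\,C_{3}\big)\quad\text{on }U\cap\Pi_{2},\qquad\psi:=C_{3}\quad\text{on }K\cap\Pi_{2}.
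\]
On $U\cap\Pi_{2}$ this function is subharmonic, because $\log|\Phi|+Sx-v$ is. On $O\cap\Pi_{2}$ it is the constant $C_{3}$. These two open sets cover $\Pi_{2}$, so $\psi$ is subharmonic on $\Pi_{2}$. By \eqref{eq:Phi} and the mean value inequality, $\psi\le C_{4}:=C_{3}+3C_{2}/\pi$ on $\Pi_{3}$. Thus
\[
|bF-\Lambda F|\le C_{4}e^{v-Sx}\quad\text{on }U\cap\Pi_{3}.
\]
Outside a thin set that does not depend on $F$, we have $z\in U\cap\Pi_{3}$, $C_{4}\le e^{x}$, $v\le x$ and \eqref{eq:blower}. There, $|F-\Lambda F/b|\le e^{(4-S)x}=e^{-Tx}$.
\end{proof}

\subsection{Dependence on a parameter and the Paley--Wiener theorem}

\begin{thm}\label{thm:param}
Let $J$ be a compact interval and $u_{0},u_{1}:J\to\Ct$. Assume that for each $T>0$ there exist an admissible set $U$, a number $N\ge0$ and $F\in C^{1}(J,H^{\infty}(U))$ such that
\[
\nu\big(u_{j}(\lambda)-e^{Nz}F^{(j)}(\lambda)\big)\ge T\qquad(\lambda\in J,\ j=0,1).
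\]
Then $u_{0}$ takes its values in $\M$, it is of class $C^{1}$, and $u_{0}'=u_{1}$.
\end{thm}

\begin{proof}
For an integer $n\ge1$, take $U$, $N$, $F$ corresponding to $T=n$. Apply Thm.~\ref{thm:approx} to $U$ and $n+N$, and set
\[
r_{n}(\lambda):=e^{Nz}\,\frac{\Lambda F(\lambda)}{b}\in\cB .
\]
The map $H\mapsto h$ in \eqref{eq:inversion} is linear and continuous from $H^{\infty}(\Pi_{2})$ to $\cC$. Applying it to the numerator and the denominator, we can write
\[
r_{n}=e^{c_{n}s}p_{n}/g_{n},\qquad c_{n}:=N+\nu(b)\ge0,
\]
where $g_{n}\in\cC$, $\nu(g_{n})=0$, $p_{n}\in C^{1}(J,\cC)$, and each $p_{n}(\lambda)$ vanishes at $t=0$. Since $\Lambda$ is linear and bounded, $r_{n}'=e^{Nz}\Lambda F'/b$. Therefore
\begin{equation}\label{eq:rn}
\nu\big(u_{j}(\lambda)-r_{n}^{(j)}(\lambda)\big)\ge n\qquad(\lambda\in J,\ j=0,1).
\end{equation}
As $\nu(r_{1}(\lambda))\ge-c_{1}$, it follows that $\nu(r_{n}(\lambda))\ge-c_{1}$ for all $n$ and $\lambda$.

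Let $q$ be given by Lem.~\ref{lem:Boehme}. It vanishes at $t=0$, so $\tilde q:=e^{-c_{1}s}q\in\cC$. Consider
\[
k_{n}:=\tilde q\,r_{n}=e^{(c_{n}-c_{1})s}\,(q/g_{n})\,p_{n}.
\]
This is a translate in $t$ of an element of $C^{1}(J,\cC)$ that vanishes at $t=0$, and $\nu(k_{n}(\lambda))\ge0$. Hence $k_{n}\in C^{1}(J,\cC)$. By \eqref{eq:rn}, the functions $k_{m}(\lambda)$ and $k_{n}(\lambda)$ coincide on $[0,n]$ for $m\ge n$. So there is $k\in C^{1}(J,\cC)$ with $k(\lambda)=k_{n}(\lambda)$ on $[0,n]$ for all $n$ and $\lambda$. In $\Ct$, the sequence $k_{n}^{(j)}(\lambda)$ converges both to $k^{(j)}(\lambda)$ and to $\tilde qu_{j}(\lambda)$. Thus $u_{0}=k/\tilde q$ and $u_{1}=k'/\tilde q$.
\end{proof}

\begin{cor}\label{cor:PW}
The field $\M$ is the closure in $\Ct$ of the ring of moderate functions that are holomorphic on an admissible set.
\end{cor}

\begin{proof}
By Lem.~\ref{lem:fineLimit} this ring contains $\cB$, so its closure contains $\M$. Conversely, let $F$ be moderate and holomorphic on an admissible set. For large $N$, the open subset where $|F|<e^{Nx}$ is still admissible. Hence Thm.~\ref{thm:param}, applied to maps that are constant in $\lambda$, shows that every limit of such functions lies in $\M$.
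\end{proof}

\section{Linear differential equations and the logarithm problem}\label{sec:ode}

\subsection{Fundamental matrices}

A symbol $\hat A$ of a matrix $A\in\M^{n\times n}$ is obtained by choosing a symbol for each entry. For complex matrices we use the Euclidean operator norm. We recall the estimate of Gelfand and Shilov \cite[Ch.~II, \S6]{GS}: if the eigenvalues of $B\in\CC^{n\times n}$ have real part at most $a$, then
\begin{equation}\label{eq:GS}
\|e^{B}\|\le e^{a}\sum_{k=0}^{n-1}(2\|B\|)^{k}.
\end{equation}

\begin{thm}\label{thm:fundamental}
Let $A\in\M^{n\times n}$ have the symbol $\hat A$, and let $J\ni0$ be a compact interval. The following are equivalent:
\begin{enumerate}
\item\label{enu:X} There exists $X:J\to\M^{n\times n}$ of class $C^{1}$ with $X'=AX$ and $X(0)=I$.
\item\label{enu:eig} There exists $C$ such that, outside a thin set, $\lambda\re\mu\le Cx$ for all $\lambda\in J$ and all eigenvalues $\mu$ of $\hat A(z)$.
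\end{enumerate}
In this case, $X(\lambda)$ can be taken to be the class of $z\mapsto e^{\lambda\hat A(z)}$.
\end{thm}

\begin{proof}
All the exceptional thin sets in this proof are independent of $\lambda\in J$. We denote the length of $J$ by $|J|$.

\ref{enu:X} $\Rightarrow$ \ref{enu:eig}: Choose $q,g\in\cC\setminus\{0\}$ such that $P:=qX\in C^{1}(J,\cC^{n\times n})$ and $f:=gA\in\cC^{n\times n}$. Then $gP'=fP$ and $P(0)=qI$. Set
\[
M:=\nu(q)+1,\quad R:=2\nu(g)+M+2,\quad B:=\frac{\Lap_{R}f}{\Lap_{R}g},\quad Y(\lambda):=\frac{\Lap_{R}P(\lambda)}{\Lap_{R}q}.
\]
Truncating the factors of a convolution at $R$ does not change it on $[0,R]$. Hence $\Lap_{R}g\cdot\Lap_{R}P'-\Lap_{R}f\cdot\Lap_{R}P$ is the Laplace transform of a function that is supported in $[R,2R]$ and bounded uniformly in $\lambda$. Consequently,
\begin{equation}\label{eq:trunc}
\|\Lap_{R}g\cdot\Lap_{R}P'-\Lap_{R}f\cdot\Lap_{R}P\|\le\mathrm{const}\cdot e^{-Rx}\quad\text{on }\Pi.
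\end{equation}
Also, $\Lap_{R}P$ is uniformly bounded. By Lem.~\ref{lem:fineLimit} and Lem.~\ref{lem:bounded}.\ref{enu:dense}, we have finely
\[
\|Y\|\le e^{Mx},\qquad\|Y'-BY\|\le e^{(\nu(g)+M-R)x},\qquad\|B-\hat A\|\le e^{-(M+1)x},
\]
and therefore $\|Y'-\hat AY\|\le2e^{-x}$.

Fix a point $z$ at which these estimates hold and $2|J|e^{-x}\le\frac12$. Let $\mu$ be an eigenvalue of $\hat A(z)$, and let $\ell$ be a unit row vector with $\ell\hat A(z)=\mu\ell$. Since $Y(0)=I$,
\begin{equation}\label{eq:duhamel1}
\ell=e^{-\lambda\mu}\ell Y(\lambda)-\int_{0}^{\lambda}e^{-\theta\mu}\,\ell\,\big(Y'(\theta)-\hat AY(\theta)\big)\,d\theta .
\end{equation}
If $\lambda\re\mu>0$, then $|e^{-\theta\mu}|\le1$ in the integral. We get $1\le e^{Mx-\lambda\re\mu}+\frac12$, that is, $\lambda\re\mu\le Mx+\log2$. Thus \ref{enu:eig} holds with $C=M+1$.

\ref{enu:eig} $\Rightarrow$ \ref{enu:X}: The entries of $\hat A$ are moderate. By \eqref{eq:GS}, there is $N\ge0$ such that finely
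\[
\|\hat A\|\le e^{Nx},\qquad\max_{\lambda\in J}\|e^{\lambda\hat A}\|\le e^{Nx}.
\]
Let $T>0$. By density, we can choose $B\in\cB^{n\times n}$ with $\|B-\hat A\|\le e^{-(3N+T+1)x}$ finely. Put $m(z):=\max_{\lambda\in J}\|e^{\lambda B(z)}\|$. From
\[
e^{\lambda B}-e^{\lambda\hat A}=\int_{0}^{\lambda}e^{(\lambda-\theta)\hat A}(B-\hat A)e^{\theta B}\,d\theta
\]
we first obtain $m\le e^{Nx}+|J|e^{-x}m$, and hence $m\le2e^{Nx}$, finely. The same formula then gives, finely,
\begin{equation}\label{eq:close}
\begin{split}
\|e^{\lambda B}-e^{\lambda\hat A}\|&\le2|J|\,e^{-(N+T+1)x},\\
\|Be^{\lambda B}-\hat Ae^{\lambda\hat A}\|&\le(2+2|J|)\,e^{-(T+1)x}.
\end{split}
\end{equation}
Let $U$ be the set of points of $\Pi$ at which $B$ is holomorphic, $\|B\|<3e^{Nx}$ and $m<3e^{Nx}$. It is open and its complement is thin. On $J\times U$, the function $F(\lambda):=e^{-3Nz}e^{\lambda B}$ and its first two $\lambda$-derivatives are bounded. Hence the entries of $F$ belong to $C^{1}(J,H^{\infty}(U))$. By \eqref{eq:close}, Thm.~\ref{thm:param} applies to the entries of $u_{0}=e^{\lambda\hat A}$ and $u_{1}=\hat Ae^{\lambda\hat A}$. So $X:=u_{0}$ is an operator function of class $C^{1}$, and $X'=u_{1}=AX$.
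\end{proof}

\subsection{The characterization of logarithms}

\begin{thm}\label{thm:log}
Let $w=f/g$, where $f,g\in\cC$ and $g\ne0$. Let $W:=\Lap_{R}f/\Lap_{R}g$ for some $R>2\nu(g)$ or, more generally, let $W\in\cB$ satisfy $\nu(w-W)>0$. The following are equivalent:
\begin{enumerate}
\item\label{enu:L1} $w$ is a logarithm.
\item\label{enu:L2} On some interval, $u'=wu$ has a solution that is not identically zero.
\item\label{enu:L3} For some $C$, the set where $|\re W(z)|>C\re z$ is thin.
\item\label{enu:L4} The quotient $\re W(z)/\re z$ has a finite fine limit.
\item\label{enu:L5} For some $C$, the set where $\re W(z)>C\re z$ is thin.
\end{enumerate}
In this case $e^{\lambda\hat w}$ is a symbol of $e^{\lambda w}$, and the limit in \ref{enu:L4} equals $-\nu(e^{w})$.
\end{thm}

\begin{proof}
By Lem.~\ref{lem:bounded}.\ref{enu:dense} and \eqref{eq:replace}, we may replace $W$ by $\hat w$ in \ref{enu:L3}--\ref{enu:L5}. The implications \ref{enu:L1} $\Rightarrow$ \ref{enu:L2} and \ref{enu:L4} $\Rightarrow$ \ref{enu:L5} are trivial.

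\ref{enu:L2} $\Rightarrow$ \ref{enu:L3}: Locally, some $qu$ is continuous with values in $\cC$. Hence $u(\lambda_{0})\ne0$ at an interior point $\lambda_{0}$. Then $u(\lambda_{0}+\cdot)/u(\lambda_{0})$ solves \eqref{eq:basic} on some interval $J=[-r,r]$, and Thm.~\ref{thm:fundamental} applies.

\ref{enu:L3} $\Rightarrow$ \ref{enu:L1}, \ref{enu:L4}: By Thm.~\ref{thm:fundamental}, the class of $e^{\lambda\hat w}$ solves \eqref{eq:basic} on every interval $[-r,r]$. The operator $e^{w}$ is invertible, with inverse $e^{-w}$. Thm.~\ref{thm:embedding}.\ref{enu:size}, applied to its symbol $e^{\hat w}$, shows that $\re\hat w/x$ has the fine limit $-\nu(e^{w})$.

\ref{enu:L5} $\Rightarrow$ \ref{enu:L2}: Apply Thm.~\ref{thm:fundamental} with $J=[0,1]$.
\end{proof}

\subsection{Systems and equations of higher order}

The field $\M$ is not algebraically closed, so systems cannot be reduced to \eqref{eq:basic}. We use instead the following analogue of G\aa rding's condition.

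\begin{defn}\label{def:hyperbolic}
A monic polynomial $P=\mu^{n}+\sum_{j<n}a_{j}\mu^{j}\in\M[\mu]$ is \emph{hyperbolic} if there exists $C$ such that, outside a thin set, all the complex roots of
\[
\hat P(z,\mu):=\mu^{n}+\sum_{j<n}\hat a_{j}(z)\mu^{j}
\]
satisfy $|\re\mu|\le Cx$.
\end{defn}

\begin{lem}\label{lem:hyperbolic}
This property does not depend on the symbols $\hat a_{j}$. A product of monic polynomials is hyperbolic if and only if each factor is.
\end{lem}

\begin{proof}
Let $\tilde P$ correspond to another choice of symbols. The roots $\mu$ of $\hat P(z,\cdot)$ are bounded by the moderate function $1+\max_{j}|\hat a_{j}|$. Hence, finely, they all satisfy $|\tilde P(z,\mu)|\le1$. Since $\tilde P$ is monic, each of them lies within distance $1$ of a root of $\tilde P(z,\cdot)$. By symmetry, this proves the first claim. The second follows because a product of symbols is a symbol of the product.
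\end{proof}

If the characteristic polynomial of $A$ is hyperbolic, Thm.~\ref{thm:fundamental} provides a fundamental matrix $e^{\lambda A}$ on $\R$, with symbol $e^{\lambda\hat A}$. It commutes with $A$ and has the inverse $e^{-\lambda A}$, because these identities hold for the symbols.

\begin{thm}\label{thm:systems}
Let $A\in\M^{n\times n}$. Let $P_{\mathrm h}$ be the product, with multiplicities, of the hyperbolic monic irreducible factors of $\det(\mu I-A)$ in $\M[\mu]$, and set $V:=\ker P_{\mathrm h}(A)$. Then, on every open interval, the solutions of $u'=Au$ are exactly the functions
\[
u(\lambda)=e^{\lambda A|_{V}}\xi,\qquad\xi\in V.
\]
They form an $\M$-vector space of dimension $\deg P_{\mathrm h}$. In particular, a scalar equation $P(d/d\lambda)u=0$, with $P$ monic of degree $n$, has $n$ independent solutions if and only if $P$ is hyperbolic.
\end{thm}

\begin{proof}
By primary decomposition, the characteristic polynomial of $A|_{V}$ is $P_{\mathrm h}$. It is hyperbolic by Lem.~\ref{lem:hyperbolic}. So the functions in the statement exist and are solutions, and $\dim V=\deg P_{\mathrm h}$.

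Let $V_{0}\subseteq\M^{n}$ be the space of the values $u(0)$ of solutions defined near $0$. It is $A$-invariant, because $Au$ is a solution whenever $u$ is. By translation, every solution on an open interval takes all its values in $V_{0}$. Solutions whose initial values form a basis of $V_{0}$ therefore give a fundamental matrix for $A|_{V_{0}}$ on some interval $[-r,r]$. By Thm.~\ref{thm:fundamental}, the characteristic polynomial $Q$ of $A|_{V_{0}}$ is hyperbolic. It divides $\det(\mu I-A)$, so it divides $P_{\mathrm h}$ by Lem.~\ref{lem:hyperbolic}. Hence $V_{0}\subseteq\ker Q(A)\subseteq V$.

Thus every solution $u$ takes its values in $V$. Then $e^{-\lambda A|_{V}}u(\lambda)$ has derivative zero, and so it is constant. The last claim is the case of the companion matrix of $P$.
\end{proof}

\section{Some explicit criteria}\label{sec:explicit}

In this section, we use the Green function of $\Pi$,
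\begin{equation}\label{eq:green}
G(z,z_{0})=\log\Big|\frac{z+\bar z_{0}}{z-z_{0}}\Big|=\frac12\log\Big(1+\frac{4xx_{0}}{|z-z_{0}|^{2}}\Big),\qquad z_{0}=x_{0}+iy_{0}.
\end{equation}
For fixed $z_{0}$, it tends to $0$ on $i\R$ and at infinity.

\subsection{Distributions}

A distribution $w$ on $\R$ with support in $[0,\infty)$ is identified with the operator $(w*\varphi)/\varphi$, where $\varphi\ne0$ is a test function on $(0,\infty)$. For such operators thinness can be eliminated from the criterion. We need two classical facts.
\begin{enumerate}[label=(\alph*)]
\item\label{enu:proj} Let $v\ge0$ be superharmonic near the disc $|z-z_{0}|\le r$, and suppose that $v\ge1$ on an arc joining $z_{0}$ to the boundary circle. Then $v\ge c$ for $|z-z_{0}|\le r/2$, with an absolute constant $c>0$. This follows from Beurling's projection theorem, \cite[Ch.~III, \S9]{GM}.
\item\label{enu:area} Every thin Borel set $E$ satisfies $\int_{E}(1+|z|^{2})^{-1}<\infty$. This is the theorem of Beurling and Dahlberg \cite{Beu,Dah}, see also \cite{KSV}, moved from the boundary point $0$ to $\infty$ by $z\mapsto1/z$.
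\end{enumerate}

\begin{thm}\label{thm:distr}
Let $w$ be a distribution with support in $[0,\infty)$. Let $\eta\in C^{\infty}_{c}(\R)$ be equal to $1$ near $0$, and set $W(z):=\langle w,\eta(t)e^{-zt}\rangle$. Then $w$ is a logarithm if and only if there exist $C>0$ and a $1$-Lipschitz function $\omega:\R\to[0,\infty)$ such that
\[
\int_{\R}\frac{\omega(y)}{1+y^{2}}\,dy<\infty\qquad\text{and}\qquad|\re W(x+iy)|\le Cx\quad\text{for }x>\omega(y).
\]
\end{thm}

\begin{proof}
The function $W$ is entire, and it has polynomial growth on $\Pi$. Thus $W\in\cB$. It corresponds to the distribution $w$ cut off by $\eta$, so $\nu(w-W)>0$ and Thm.~\ref{thm:log} applies.

Suppose that $\omega$ exists, and let $v$ be its Poisson integral, which has type $0$. If $x\le\omega(y)$, then $\omega\ge x/2$ on $[y-x/2,y+x/2]$. The corresponding segment of $i\R$ has harmonic measure greater than $\frac14$ at $z$, so $v(z)\ge x/8$. Hence $\{z\in\Pi\mid x\le\omega(y)\}$ is thin, and $w$ is a logarithm.

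Conversely, suppose that $E:=\{z\in\Pi\mid|\re W|>Cx\}$ is thin, and let $v$ be as in Def.~\ref{def:thin}. The function $|\re W|-Cx$ is subharmonic, so no component of the open set $E$ is relatively compact in $\Pi$. Each $z_{0}\in E$ can therefore be joined to the circle $|z-z_{0}|=x_{0}/2$ by an arc in $E$ that stays in the closed disc. On this arc $v\ge x_{0}/2$. By \ref{enu:proj}, $v\ge c_{1}x_{0}$ for $|z-z_{0}|\le x_{0}/4$, where $c_{1}>0$ is absolute. On the boundary of this smaller disc $G(z,z_{0})\le\log9$. The minimum principle then gives
\[
v\ge\frac{c_{1}x_{0}}{\log9}\,G(\cdot,z_{0})
\]
outside the smaller disc. Consider the triangle
\[
\Delta(z_{0}):=\{z\in\Pi\mid x+|y-y_{0}|\le x_{0}\}.
\]
On it we have $x\le x_{0}$ and $|z-z_{0}|^{2}\le2x_{0}^{2}$, so $G(z,z_{0})\ge x/(2x_{0})$ by \eqref{eq:green}. It follows that $v\ge c_{2}x$ on $\Delta(z_{0})$, with $c_{2}>0$ absolute. Hence the union of all these triangles is thin.

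Define $\omega(y):=\sup_{z_{0}\in E}\max(x_{0}-|y-y_{0}|,0)$, with $\omega:=0$ if $E=\emptyset$. The set $E^{*}:=\{0<x<\omega(y)\}$ is contained in the union of the triangles, so it is thin. In particular $\omega$ is finite, since otherwise $E^{*}=\Pi$. It is $1$-Lipschitz, and $x\le\omega(y)$ on $E$. On $E^{*}$ we have $x\le\omega(0)+|y|$, so $1+|z|^{2}$ is comparable to $1+y^{2}$. The convergence of the integral now follows from \ref{enu:area}.
\end{proof}

\begin{example}
Let $w=\sum_{k=0}^{d}a_{k}s^{k}$, so that $W=\sum_{k}a_{k}z^{k}$. If the degree is at least $2$, or if it is $1$ and $a_{1}\notin\R$, then for every $C$ the set $\{|\re W|>Cx\}$ contains the far part of an open sector in $\Pi$. This forces $\int\omega(y)(1+y^{2})^{-1}dy=\infty$. We recover the classical fact that the polynomials in $s$ which are logarithms are the $a_{1}s+a_{0}$ with $a_{1}$ real, \cite{Mik}.
\end{example}

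\subsection{Operators with infinitely many poles}

For general operators, neither the area of the exceptional set nor its position relative to a graph decides the question. Let $p_{1}\ge4$ and $p_{n+1}\ge4p_{n}$ be real numbers, and set
\begin{equation}\label{eq:poles}
W(z):=\sum_{n\ge1}\frac{1}{z-p_{n}}.
\end{equation}
The product of $W$ with the Blaschke product $\prod_{n}(p_{n}-z)/(p_{n}+z)$ is bounded on $\Pi$ by $\sum_{n}1/p_{n}$. So $W\in\cB$, and we denote this operator by $\sum_{n}(s-p_{n})^{-1}$.

\begin{thm}\label{thm:poles}
The operator $\sum_{n}(s-p_{n})^{-1}$ is a logarithm if and only if
\[
\sum_{n\ge1}\frac{1}{\log p_{n}}<\infty.
\]
\end{thm}

\begin{proof}
The discs $|z-p_{n}|<p_{n}/2$ are disjoint, and outside the $n$-th one the $n$-th term of \eqref{eq:poles} has modulus at most $2/p_{n}$. Hence $|W-(z-p_{n})^{-1}|\le1$ for $|z-p_{n}|<1$, and $|W|\le2$ outside all these discs of radius $1$.

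Suppose that the series converges. Since $G(1,p_{n})\le3/p_{n}$, the sum
\[
v:=\sum_{n}\frac{2p_{n}}{\log p_{n}}\,G(\cdot,p_{n})
\]
is finite at $1$. It is a Green potential, so it has type $0$. For $|z-p_{n}|<1$ we have $G(z,p_{n})\ge\log p_{n}$, and hence $v\ge2p_{n}\ge x$. Thus $|W|\le2$ finely, and $W$ is a logarithm by Thm.~\ref{thm:log}.

Now suppose that the series diverges and that $W$ is a logarithm. Put
\[
\zeta_{n}:=p_{n}+2p_{n}^{-2},\qquad D_{n}:=\{z\mid|z-\zeta_{n}|\le p_{n}^{-2}\}.
\]
On $D_{n}$ we have $\re W\ge p_{n}^{2}/3-1$. By Thm.~\ref{thm:log}, there exist $n_{0}$ and a superharmonic $v\ge0$ of type $0$ with $v\ge x$ on $D_{n}$ for all $n\ge n_{0}$. For $m\ge n_{0}$, choose a finite set $I_{m}$ of integers $n\ge m$ such that $1\le\sum_{n\in I_{m}}1/\log p_{n}\le2$, and set
\[
h_{m}:=\sum_{n\in I_{m}}\frac{\zeta_{n}}{\log p_{n}}\min\big(G(\cdot,\zeta_{n}),\,4\log p_{n}\big).
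\]
The inequality $G(z,\zeta_{n})\ge4\log p_{n}$ implies $|z-\zeta_{n}|\le2\zeta_{n}/(p_{n}^{4}-1)<p_{n}^{-2}$. Hence $h_{m}$ is harmonic outside $\bigcup_{n\in I_{m}}D_{n}$.

The discs $|z-\zeta_{n}|<\zeta_{n}/2$ are disjoint. Inside the $n$-th one, the $n$-th term of $h_{m}$ is at most $4\zeta_{n}\le8x$. Outside it, that term is at most $8x/\log p_{n}$ by \eqref{eq:green}. Therefore $h_{m}\le24x$ on $\Pi$, and so $h_{m}\le24v$ on $\bigcup_{n\in I_{m}}D_{n}$. By the minimum principle, $h_{m}\le24v$ on all of $\Pi$.

For fixed $z$, we have $\zeta G(z,\zeta)\to2x$ as $\zeta\to+\infty$. Thus $\liminf_{m}h_{m}(z)\ge2x$, and $v\ge x/12$ on $\Pi$. This contradicts $\tau(v)=0$.
\end{proof}

In both cases of the theorem, $W$ is bounded outside a union of discs of radius $1$ centered on the positive axis, and this union satisfies the area condition in \ref{enu:area}.

\subsection{Roots of operators}

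\begin{cor}\label{cor:roots}
Let $w\in\M\setminus\{0\}$ and $m\ge2$, and let $W\in\cB$ satisfy $\nu(w-W)>\nu(w)$. Then $w$ has an $m$-th root in $\M$ if and only if $W$ has a holomorphic $m$-th root on some admissible set.
\end{cor}

\begin{proof}
We have $w=W(1+r)$ with $\nu(r)>0$. By Cor.~\ref{cor:PW}, $\M$ is complete for $\nu$, so the binomial series gives an $m$-th root of $1+r$ in $\M$. A holomorphic root of $W$ on an admissible set is moderate, and hence it is an operator by the same corollary. This proves sufficiency.

Conversely, let $w=a^{m}$ and choose $B\in\cB$ with $\nu(a-B)>\nu(a)$. Then $\nu(W/B^{m}-1)>0$. The set on which $B$ and $W$ are holomorphic, $B\ne0$ and $|W/B^{m}-1|<1$ is therefore admissible. On it, $B\cdot(W/B^{m})^{1/m}$, with the principal branch, is a holomorphic root of $W$.
\end{proof}

\subsection{The calculus on a finite interval}

Fix $T>0$, and let $\M_{T}$ be the ring of fractions $f/g$, where $f,g\in C[0,T]$, convolution is taken on $[0,T]$, and $\nu(g)=0$. Functions of class $C^{1}$ are defined as in Def.~\ref{def:C1}, with $C[0,T]$ in place of $\cC$ and with $\nu(q)=0$. In this ring, solvability for $\lambda\ge0$ does not imply solvability for $\lambda\le0$.

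\begin{thm}\label{thm:finite}
Let $w=f/g\in\M_{T}$ and $W:=\Lap_{T}f/\Lap_{T}g$.
\begin{enumerate}
\item\label{enu:right} Problem \eqref{eq:basic} has a solution $[0,\infty)\to\M_{T}$ if and only if, for each $\eps>0$, we have $\re W\le\eps x$ finely.
\item\label{enu:two} It has a solution $\R\to\M_{T}$ if and only if $\re W/x$ has the fine limit $0$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{enu:right}: Let $u$ be a solution, and let $P=qu\in C^{1}([0,1],C[0,T])$ with $\nu(q)=0$. Then $gP'=fP$ on $[0,T]$, so \eqref{eq:trunc} holds with $R=T$. By Lem.~\ref{lem:fineLimit}, the function $Y:=\Lap_{T}P/\Lap_{T}q$ satisfies $|Y|\le e^{\eps x}$ and $|Y'-WY|\le e^{-Tx/2}$ finely, uniformly in $\lambda\in[0,1]$. Formula \eqref{eq:duhamel1}, with $\lambda=1$ and with $W$ in place of both $\hat A$ and $\mu$, gives $\re W\le\eps x+\log2$ finely. Since $\eps$ is arbitrary, the condition follows.

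Conversely, extend $f$ and $g$ continuously to $[0,\infty)$ and regard $w$ as an element of $\M$. By Thm.~\ref{thm:log}, it is a logarithm, and the symbol $e^{\lambda\hat w}$ shows that $\nu(e^{\lambda w})\ge0$ for $\lambda\ge0$. On $J=[0,r]$, choose $q$ with $P:=qe^{\lambda w}\in C^{1}(J,\cC)$. Then $\nu(P(\lambda))\ge\nu(q)$ for all $\lambda$. Translating $q$ and $P$ to the left by $\nu(q)$, we may assume that $\nu(q)=0$. The identities $gP'=fP$ and $P(0)=q$, restricted to $[0,T]$, now give a solution in $\M_{T}$. These solutions agree for different $r$.

\ref{enu:two}: Necessity follows from \ref{enu:right}, applied to $w$ and $-w$. For sufficiency, repeat the last argument with $J=[-r,r]$.
\end{proof}

\section{Conclusions and further perspectives}

For constant coefficients, solvability in Mikusi\'nski's field is governed by G\aa rding's condition on the characteristic roots, required outside a set that is minimally thin at infinity. Smaller classes of exceptional sets, such as strips or regions under a graph, miss some logarithms, as Thm.~\ref{thm:poles} shows. The reason is Cor.~\ref{cor:PW}: holomorphy and exponential bounds outside a closed thin set are all that a function needs in order to define an operator.

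Two natural questions are not treated here. The first concerns coefficients that depend on $\lambda$. Thm.~\ref{thm:param} remains available for constructing solutions, but the growth of a fundamental matrix is then no longer controlled by eigenvalues. The second concerns convolution quotients in several variables, where one would first have to find the right replacement for minimal thinness in a tube domain.

\begin{thebibliography}{99}

\bibitem{AE} H.~Aikawa, M.~Ess\'en, \emph{Potential Theory --- Selected Topics}, Lecture Notes in Math. 1633, Springer, 1996.

\bibitem{AG} D.H.~Armitage, S.J.~Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem{Ber} L.~Berg, \emph{Einf\"uhrung in die Operatorenrechnung}, Deutscher Verlag der Wissenschaften, Berlin, 1962.

\bibitem{Beu} A.~Beurling, A minimum principle for positive harmonic functions, Ann. Acad. Sci. Fenn. Ser. A I 372 (1965).

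\bibitem{Boe} T.K.~Boehme, On sequences of continuous functions and convolution, Studia Math. 25 (1965).

\bibitem{Cha} J.~Chazarain, Probl\`emes de Cauchy abstraits et applications \`a quelques probl\`emes mixtes, J. Funct. Anal. 7 (1971), 386--446.

\bibitem{Col} J.F.~Colombeau, \emph{New Generalized Functions and Multiplication of Distributions}, North-Holland, 1984.

\bibitem{Dah} B.~Dahlberg, A minimum principle for positive harmonic functions, Proc. London Math. Soc. (3) 33 (1976), 238--250.

\bibitem{Gar} L.~G\aa rding, Linear hyperbolic partial differential equations with constant coefficients, Acta Math. 85 (1951), 1--62.

\bibitem{GM} J.B.~Garnett, D.E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{GS} I.M.~Gelfand, G.E.~Shilov, \emph{Generalized Functions, Vol.~3: Theory of Differential Equations}, Academic Press, 1967.

\bibitem{GKV} P.~Giordano, M.~Kunzinger, H.~Vernaeve, A Grothendieck topos of generalized functions I: basic theory, arXiv:2101.04492.

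\bibitem{KSV} P.~Kim, R.~Song, Z.~Vondra\v{c}ek, Minimal thinness for subordinate Brownian motion in half-space, Ann. Inst. Fourier 62 (2012), 1045--1080.

\bibitem{LF} J.~Lelong-Ferrand, \'Etude au voisinage de la fronti\`ere des fonctions surharmoniques positives dans un demi-espace, Ann. Sci. \'Ecole Norm. Sup. 66 (1949), 125--159.

\bibitem{LN} G.~Lumer, F.~Neubrander, Asymptotic Laplace transforms and evolution equations, in: \emph{Evolution Equations, Feshbach Resonances, Singular Hodge Theory}, Wiley-VCH, 1999.

\bibitem{Mat} L.~M\'at\'e, On the problem of Mikusi\'nski's logarithm, Publ. Math. Inst. Hungar. Acad. Sci. 7 (1962).

\bibitem{Mik51} J.~Mikusi\'nski, Sur les fonctions exponentielles du calcul op\'eratoire, Studia Math. 12 (1951), 208--224.

\bibitem{Mik} J.~Mikusi\'nski, \emph{Operational Calculus}, 2nd ed., Vol.~I, and Vol.~II with T.K.~Boehme, PWN and Pergamon Press, 1983 and 1987.

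\bibitem{OT} T.~Ohsawa, K.~Takegoshi, On the extension of $L^{2}$ holomorphic functions, Math. Z. 195 (1987), 197--204.

\bibitem{Rob} A.~Robinson, Function theory on some nonarchimedean fields, Amer. Math. Monthly 80 (1973), no.~6, part II, 87--109.

\bibitem{Sch} P.~Schatte, Funktionentheoretische Untersuchungen im Mikusi\'nskischen Operatorenk\"orper, Math. Nachr. 35.

\bibitem{Woo} J.A.~Wood, On the existence of logarithms in Mikusi\'nski's operational calculus for a finite interval, Illinois J. Math. 18 (1974).

\end{thebibliography}

\end{document}
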